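\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ddb}{i\partial\bar\partial}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Ad}{\operatorname{Ad}}

\begin{document}

\title[Compact almost homogeneous lcK manifolds]{Compact almost homogeneous lcK manifolds are blow-ups of cone quotients}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that a compact, strictly locally conformally K\"ahler manifold whose group of biholomorphisms has an open orbit is a blow-up, over finitely many points, of the quotient of an affine cone by a linear contraction.
\end{abstract}
\bigskip

{\it Gauduchon, Moroianu and Ornea \cite{GMO} proved that a compact strictly lcK manifold with a transitive group of holomorphic isometries is Vaisman; see also Hasegawa and Kamishima \cite{HK}, the later proof in \cite{OV3}, and \cite{ACHK,AHK} for non-compact homogeneous spaces. The closest results known to us for non-transitive actions are Potters' classification of almost homogeneous surfaces \cite{Pot} and Istrati's theorems on compact tori of half the real dimension \cite{I1,I2}. Theorem \ref{main} below only asks for an open orbit, in any dimension. The group is arbitrary and need not preserve any metric. Theorem \ref{cor}, which we deduce from it, contains the theorem of \cite{GMO}.}
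\bigskip

Let $(M,g,J)$ be a compact connected Hermitian manifold of complex dimension $n\ge2$, and set $\omega=g(J\cdot,\cdot)$. The metric is {\it locally conformally K\"ahler} (lcK) when $d\omega=\theta\wedge\omega$ for a closed $1$-form $\theta$. It is {\it strictly} lcK when $\theta$ is not exact, and {\it Vaisman} when $\theta$ is non-zero and parallel. Let $\tilde M$ be the smallest covering on which $\theta=-df$ is exact, and $\Gamma$ its deck group. Then $\Omega=e^f\omega$ is a K\"ahler form and
$$\delta^*\Omega=\chi(\delta)\,\Omega\qquad(\delta\in\Gamma)$$
for an injective character $\chi:\Gamma\to\R_{>0}$. Forms and functions which transform in this way are called {\it automorphic}. The metric has a {\it potential} if $\Omega=\ddb\varphi$ with $\varphi$ positive and automorphic.

Let $X\subset\C^N$ be a normal affine variety, smooth away from $0$, and invariant under a {\it linear contraction} $\gamma$, that is, an element of ${\rm GL}_N(\C)$ with all eigenvalues of modulus less than $1$. We call
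$$M_{X,\gamma}=(X\setminus0)/\langle\gamma\rangle$$
a {\it cone quotient}. As a submanifold of a linear Hopf manifold, it has an lcK metric with potential, and it has a Vaisman metric if $\gamma$ is diagonalizable \cite{KO,OV1,OV4}. We take $X$ to span $\C^N$, and write $\Aut(X,\gamma)$ for the algebraic group of linear automorphisms which preserve $X$ and commute with $\gamma$.

A compact complex space is {\it almost homogeneous} if its group of biholomorphisms has an open orbit.

\begin{thm}\label{main}
An almost homogeneous compact complex manifold $M$ of dimension $n\ge2$ admits a strictly lcK metric if and only if it is the blow-up of a cone quotient $M_{X,\gamma}$ along a coherent ideal with finite, possibly empty, zero set. In that case $b_1(M)=1$ and $\Aut(X,\gamma)$ has an open orbit in $X$. Moreover, $M$ admits an lcK metric with potential if and only if the blow-up is trivial.
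\end{thm}

\begin{thm}\label{cor}
Let $(M,g,J)$ be a compact strictly lcK manifold and $K$ a compact connected group of holomorphic isometries.
\begin{enumerate}
\item[(i)] If some connected Lie group with reductive Lie algebra acts holomorphically on $M$ with an open orbit, then $M$ is a cone quotient.
\item[(ii)] If $K$ has cohomogeneity at most $2$, then $M$ admits an lcK metric with potential.
\item[(iii)] If $K$ has cohomogeneity at most $1$, then $M$ admits a Vaisman metric. If in addition $\theta$ does not vanish on the orbits, then $g$ itself is conformal to a Vaisman metric, and the conformal factor is constant when $K$ is transitive.
\end{enumerate}
\end{thm}

Reductivity and both bounds are needed. The blow-up of the standard Hopf manifold at one point has no metric with potential, although the stabilizer of a vector in ${\rm GL}_n(\C)$ has an open orbit on it and ${\rm U}(n-1)$ has cohomogeneity $3$. The Hopf surface defined by a Jordan block $\gamma$ has no Vaisman metric \cite{Be}, although the unit scalars and the real powers of $\gamma$ generate an action of cohomogeneity $2$.
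\smallskip

The plan for Theorem \ref{main} is to embed a deck transformation in a holomorphic flow over the open orbit, to prove that this flow is meromorphic along the boundary, and to contract its poles. We first collect three general facts about a compact strictly lcK manifold $M$.

By a {\it subvariety} $F$ we mean the normalization $\nu:F\to M$ of an irreducible analytic subset of positive dimension. We denote by $\tilde F$ a connected component of $F\times_M\tilde M$ and by $\Gamma_F$ its deck group. A holomorphic circle action on $F$ is {\it vertical} if $\theta$ has a non-zero period on its orbits; it then has no fixed point. For smooth $F$, the first lemma is due to Ornea and Verbitsky \cite{OV2} (see \cite{I2} for positivity). The filling and the embedding in the second follow \cite{OV1,OV4} and Kato \cite{Ka}.

\begin{lem}\label{circle}
If $F$ has a vertical circle action, then $\tilde F$ has a positive, automorphic, strictly plurisubharmonic function $\varphi$.
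\end{lem}

\begin{proof}
Since $\nu$ is finite, there is a smooth function $\eta$ on $F$ whose Levi form is positive on $\ker d\nu$: patch local ones by a partition of unity on $M$. For small $\epsilon>0$, $\Omega_F=\nu^*\Omega+\epsilon\,\ddb(e^f\eta)$ is an automorphic K\"ahler form. The circle gives a holomorphic flow $\rho:\C\times\tilde F\to\tilde F$ with $\rho_1\in\Gamma_F$ and $c=-\log\chi(\rho_1)\ne0$. Set $\kappa(t)=\re e^{ct}$ if $|c\im t|\le\pi/2$, and $\kappa(t)=0$ otherwise. This function is non-negative and subharmonic, and $\kappa\,\rho^*\Omega_F$ descends to $(\C/\Z)\times\tilde F$. Its integral $\varphi$ over $\C/\Z$ is smooth, positive and automorphic, and
$$\ddb\varphi=\int_{\C/\Z}(\rho_t^*\Omega_F)\;\ddb\kappa(t)>0.\qedhere$$
\end{proof}

\begin{lem}\label{cone}
Suppose moreover that $F$ is almost homogeneous and $\dim F\ge2$. Then $b_1(F)=1$ and $\tilde F=X\setminus0$, where $X$ is a normal affine variety spanning $\C^N$. The group $\Gamma_F$ is generated by a linear contraction $\gamma$ with $\chi(\gamma)<1$, and every automorphism of $\tilde F$ commuting with $\gamma$ is linear. For some $c>0$,
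\begin{equation}\label{growth}
\begin{split}
f(y)&\le c\log\|y\|+O(1)\quad\text{if }\|y\|\le1,\\
f(y)&\ge c\log\|y\|-O(1)\quad\text{if }\|y\|\ge1.
\end{split}
\end{equation}
\end{lem}

\begin{proof}
Approximate $\theta$ by a closed form $\theta'=-df'$ with rational periods. It defines an infinite cyclic covering $F'$ of $F$, on which $\varphi e^{f'-f}:F'\to\R_{>0}$ is proper and strictly plurisubharmonic. Let $\gamma$ be the generator which decreases this function.

We use the theorem of Rossi and Andreotti--Siu \cite{Ro}, \cite[\S3]{AS}: if a normal space of dimension at least $3$ has a proper strictly plurisubharmonic function to an open interval, then its lower end can be filled in, uniquely, to give a normal Stein space. For $\dim F\ge3$ this gives $X\supset F'$, and $\gamma$ extends to $X$. For $h\in\mathcal O(X)$, the functions $h\circ\gamma^j$, $j\ge0$, are locally bounded and their limits are constant by the maximum principle. So $h$ is constant on the compact invariant set $X\setminus F'$, which is therefore one attracting point $0$. If $\dim F=2$, then $F$ is smooth, because the circle would fix its singular points. It is non-K\"ahler \cite{Va} and has no rational curve, so it is a Hopf surface by \cite{Pot}. We then take for $X$ the corresponding finite quotient of $\C^2$.

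Choose a neighbourhood $B\Subset X$ of $0$ with $\gamma B\Subset B$. The operator $\gamma^*$ is compact, of spectral radius less than $1$, on bounded holomorphic functions on $B$ vanishing at $0$. For small $\epsilon>0$, the sum of its generalized eigenspaces with eigenvalues of modulus at least $\epsilon$ is finite-dimensional and maps onto $\mathfrak m_0/\mathfrak m_0^2$. Its elements extend to $X$ by equivariance, and it is preserved by all automorphisms commuting with $\gamma$. It defines a map $X\to\C^N$ which is an embedding near $0$, hence a closed embedding. The Zariski closure of $\langle\gamma\rangle$ preserves the formal ideal of $X$ at $0$, hence $X$, and it contains a contracting $\C^*$. Thus $X$ is algebraic and its regular units are constant.

Since $\Aut(X,\gamma)$ has an open orbit, $X$ is unirational, so a smooth compactification of $X_{\rm reg}$ has $b_1=0$. Then $H^1(X_{\rm reg},\C)$ is spanned by logarithmic derivatives of units, and vanishes. By normality $H^1(F',\C)=0$. Hence $b_1(F)=1$, the class of $\theta$ on $F$ is a positive multiple of that of $\theta'$, and $F'=\tilde F$. Finally, (\ref{growth}) follows from equivariance.
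\end{proof}

\begin{lem}\label{distortion}
Let $\mathfrak b$ be a solvable complex Lie algebra of holomorphic vector fields on $M$, and $Y\in[\mathfrak b,\mathfrak b]$. Then $\sup_{\tilde M}|f\circ\exp(sY)-f|=o(|s|)$ as $s\to\infty$ in $\C$.
\end{lem}

\begin{proof}
This is the usual distortion estimate for solvable groups. The function $\ell(b)=\sup|f\circ b-f|$ is subadditive and locally bounded on the simply connected group of $\mathfrak b$. Let $\mathfrak c$ be a Cartan subalgebra. The root spaces of the non-zero roots generate a subalgebra $\mathfrak e$, which is a nilpotent ideal, and $[\mathfrak b,\mathfrak b]=\mathfrak e+[\mathfrak c,\mathfrak c]$. Each of these root spaces is exponentially contracted by a one-parameter subgroup of $\exp\mathfrak c$, so $\ell(\exp Y')\le C\log(2+\|Y'\|)$ on it. The same bound holds on $\mathfrak e$, since an element of $\exp\mathfrak e$ is a product of boundedly many root elements of polynomial size.

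Write $Y=Y_0 \bmod\mathfrak e$ with $Y_0\in[\mathfrak c,\mathfrak c]$. As $\mathfrak c$ is nilpotent, $\exp(sY_0)$ has word length $O(|s|^{1/2})$. As $[\mathfrak b,\mathfrak b]$ is nilpotent, $\exp(sY)\exp(-sY_0)$ is the exponential of an $\mathfrak e$-valued polynomial in $s$. Thus $\ell(\exp sY)=O(|s|^{1/2})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
A smooth blow-up of a cone quotient over a finite set is strictly lcK. Indeed, near each exceptional fibre one adds to the local K\"ahler form a small multiple of the curvature of $\mathcal O(1)$, for a metric which is flat outside a small neighbourhood of that fibre. A non-trivial blow-up has no potential, because its exceptional fibres lift to compact analytic sets in every covering.

Assume now that $M$ is strictly lcK. Let $G$ be the universal covering of the complex Lie group $\Aut^0(M)$. It acts on $\tilde M$ and commutes with $\Gamma$. Its open orbit $U$ is the complement of an analytic set $E$. The preimages of $U$ and $E$ in $\tilde M$ are denoted by $\tilde U$ and $\tilde E$; since $\tilde U$ is connected, it is a single orbit. Fix $\tilde x\in\tilde U$ above $x\in U$. Let $\tilde H\subset H$ be their stabilizers, $H^0$ the common identity component, and $\mathfrak h$ its Lie algebra. Then $H/\tilde H\cong\Gamma$, and $H/H^0\cong\pi_1(U)$ is finitely generated.
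\smallskip

\noindent{\bf Step 1.} {\it Subvarieties through $x$.} First, $\theta$ is not exact on any subvariety meeting $U$. Otherwise $\tilde M$ would contain a compact analytic set of dimension $d>0$ meeting $\tilde U$. Its $G$-translates have a fixed $\Omega$-volume and pass through all the points $\delta\tilde x$. Lelong's inequality bounds this volume below by $c\,\chi(\delta)^d$ for all $\delta\in\Gamma$, which is absurd.

Let $N(H^0)$ be the normalizer of $H^0$. For a finite set $S\subset H$, let $C_S\supset H^0$ be the connected group such that $C_S/H^0$ is the identity component of the centralizer of $S$ in $N(H^0)/H^0$. For $b\in G$ near $1$, the point $bx$ is fixed by $H^0\cup S$ exactly when $b$ normalizes $H^0$ and centralizes $S$ modulo $H^0$. So the fixed set of $H^0\cup S$, which is analytic in $M$, agrees near $x$ with $C_Sx$. Its component through $x$ contains $C_Sx$ as a Zariski open subset. Let $F_S$ be the normalization of this component.

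We have $C_\emptyset\ne H^0$. Otherwise the normalizer map $bx\mapsto\Ad(b)\mathfrak h$ of Tits \cite{Ti} would be an immersion into a Grassmannian. Its Pl\"ucker coordinates are anticanonical sections of $M$, so $M$ would be Moishezon and would satisfy the $\partial\bar\partial$-lemma. By Vaisman's argument \cite{Va}, this forces $\theta$ to be exact.

Let $H_1\supset H^0$ be a subgroup of finite index in $H$, and start from any finite $S\subset H_1$ with $C_S\ne H^0$. If an element of $H_1\cap C_S$ is not central in $C_S/H^0$, add it to $S$. This lowers the dimension of $C_S/H^0$ but keeps it positive, since centralizers of elements in a non-trivial connected Lie group have positive dimension. When the process stops, $C_S/(H_1\cap C_S)$ is a connected Lie group, which acts on $F_S$ and finitely covers $C_Sx$. The form $\theta$ is not exact on this group, because $\pi_1(C_Sx)$ maps onto $\pi_1(F_S)$. The fundamental group of a Lie group is generated by circle subgroups. Therefore:
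\begin{equation}\label{stop}
\text{when the process stops, $F_S$ has a vertical circle action.}
\end{equation}
If $\dim F_S\ge2$, Lemma \ref{cone} applies. If $\dim F_S=1$, then $F_S=\C/\Lambda$ is an elliptic curve. We then scale its coordinate $t$ so that $\lambda\in\Lambda$ multiplies $\Omega$ by $e^{-\re\lambda}$. In particular $f=-\re t+O(1)$ on $\tilde F_S$, which is $\C$ or $\C^*$.
\smallskip

\noindent{\bf Step 2.} {\it The isotropy group.} The commutator subgroup $G'$ is the semidirect product of a semisimple group and a simply connected nilpotent group. It is thus a linear algebraic group, and it acts algebraically on the Lie algebra of $G$. We claim that $Q=G'\cap\tilde H$ is an algebraic subgroup.

Let $h\in Q$ be such that the Zariski closure $Z$ of $\langle h\rangle$ is connected; every element of $Q$ has such a power. Suppose that $Z\not\subset H^0$. The group $Z$ normalizes $\mathfrak h$ and commutes with $h$, so $Z\subset C_{\{h\}}$. Since $\Ad(h)$ is trivial on ${\rm Lie}(C_{\{h\}})/\mathfrak h$, so is $\Ad(Z)$, and $Z$ is central in $C_{\{h\}}/H^0$. Run the process of Step 1 from $\{h\}$, with $H_1=H$. It ends with a set $S$ such that $Z\subset C_S$. So $Z$ acts on $\tilde F_S$, chosen through $\tilde x$. The element $h$ acts trivially, since it fixes $F_S$ pointwise and fixes $\tilde x$.

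The group $Z$ is the product of a torus and a unipotent group $\exp(\C Y)$. As $Y$ is a nilpotent element of ${\rm Lie}(G')$, it lies in $[\mathfrak b,\mathfrak b]$ for some Borel subalgebra $\mathfrak b$ of ${\rm Lie}(G)$. If $\dim F_S\ge2$, Lemma \ref{distortion} and (\ref{growth}) show that $Y$ acts nilpotently on $\C^N$. If $\dim F_S=1$, Lemma \ref{distortion} shows that $Y$ acts trivially. Holomorphic representations of a torus are algebraic, so in both cases $Z$ acts algebraically on $\tilde F_S$. The kernel contains $h$, hence is $Z$. Thus $Z\subset H^0$ after all.

It follows that $Q$ contains the Zariski closure of each of its cyclic subgroups, hence of each of its one-parameter subgroups. So $Q^0$ is generated by connected algebraic groups and is algebraic. The group $Q/Q^0$ is a discrete torsion subgroup of the linear group $N_{G'}(Q^0)/Q^0$. It is relatively compact by Schur's theorem, hence finite. This proves the claim.

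We draw two consequences. First, $G'\cap H^0$ is algebraic and $G/G'H^0$ is a vector group, so
\begin{equation}\label{cover}
\hat U:=G/H^0\cong\C^d\times G'/(G'\cap H^0)
\end{equation}
for some $d$. The universal covering $\hat U$ of $U$ is thus quasi-projective, and has a complete K\"ahler metric. Second, $[H,H]\subset Q$, because $\Gamma$ is abelian. So the finitely generated group $H/H^0$ has a finite commutator subgroup, and its centre $H_1/H^0$ has finite index.
\smallskip

\noindent{\bf Step 3.} {\it A flow on $\tilde U$.} Run the process of Step 1 from $\emptyset$ with this group $H_1$. Put $F=F_S$ and choose $\tilde F$ through $\tilde x$. Since $S$ is central in $H/H^0$, the group $H$ acts on $F$. Using (\ref{stop}), we define a connected abelian group $A$ acting on $F$ and $\tilde F$, and a one-parameter subgroup $R_t$, $t\in\C$.

If $F=\C/\Lambda$, let $A=\C$, with $R_t$ the translation by $t$.

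If $\dim F\ge2$, replace the contraction $\gamma$ of Lemma \ref{cone} by a power which generates a group with connected Zariski closure $A$. Let $\gamma=\gamma_s\gamma_u$ be the Jordan decomposition and $T\cong(\C^*)^r$ the maximal torus of $A$. The contracting cocharacters of $T$ are the integral points of an open cone containing $-\log|\gamma_s|$. We can therefore choose $r$ independent ones, $\rho_1,\dots,\rho_r$, such that $\gamma_s=\prod\rho_j(\zeta_j)$ with $|\zeta_j|<1$. Define
$$\Psi:(\C^*)^r\times\C\to A,\qquad\Psi(z,w)=\rho_1(z_1)\cdots\rho_r(z_r)\,\gamma_u^{w/z_1}.$$
After replacing the $\rho_j$ by large multiples, (\ref{growth}) gives
\begin{equation}\label{small}
e^{f(\Psi(z,w)\tilde x)}\le C|z_1\cdots z_r|^4\qquad\text{for bounded }(z,w).
\end{equation}
After taking a further power of $\gamma$, the numbers $\zeta_j$ and $\chi(\gamma)$ generate a free abelian subgroup $\mathsf M$ of $\C^*$. Choose a logarithm on $\mathsf M$ which is a homomorphism, and use it to define $\mu^t$ for $\mu\in\mathsf M$. Set
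$$\varepsilon(t)=(\zeta_1^t,\dots,\zeta_r^t,t\zeta_1^t),\qquad R_t=\Psi(\varepsilon(t)).$$

In both cases there is a $t_0$ such that $R_{t_0}$ is an element $\gamma\in\Gamma_F$ with $\chi(\gamma)<1$. In the second case $t_0=1$.

For $h\in H$, let $\delta_h\in\Gamma$ satisfy $h\tilde x=\delta_h\tilde x$. Then $\delta_h^{-1}h$ induces an automorphism of $\tilde F$ which fixes $\tilde x$ and commutes with $\Gamma_F$. It commutes with $A$: it is linear in the second case, and it is the identity in the first. The group $C_S$ also commutes with $A$, so $A$ preserves its open orbit in $\tilde F$. It follows that
$$a\cdot(b\tilde x):=b\,(a\tilde x)\qquad(a\in A,\ b\in G)$$
is a well-defined holomorphic action of $A$ on $\tilde U$, commuting with $G$ and $\Gamma$, and that $R_{t_0}=\gamma$ on $\tilde U$.

Let $y$ range over a compact subset of $\tilde U$, so that $y=b\tilde x$ with $b$ in a compact set. Then
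\begin{equation}\label{bounded}
f(ay)=f(a\tilde x)+O(1),\qquad\|d_{(a,y)}(ay)\|=O(1),
\end{equation}
uniformly in $a\in A$. Here the norm refers to $g$ and to an invariant metric on $A$, and the second bound holds because $A$ acts on the compact space $F$.
\smallskip

\noindent{\bf Step 4.} {\it Holomorphic sections.} Let $\xi$ generate the real flow $R_{st_0}$. The automorphic $1$-form
$$\alpha=\frac1{\chi(\gamma)-1}\int_0^1R_{st_0}^*(\iota_\xi\Omega)\,ds$$
satisfies $d\alpha=\Omega$ on $\tilde U$. So $d-i\alpha$ defines a Hermitian holomorphic line bundle $L$ on $\tilde U$ with curvature $\Omega$. Call a holomorphic section of $L^k$, $k\ge1$, {\it admissible} if its norm is bounded on every set $\{f\le c\}$. We prove the following.
\smallskip

\noindent$(*)$ {\it Let $D\subset\tilde U$ be a set on which $f$ is bounded below, and whose points are at mutual $g$-distances bounded away from $0$. For each $p_0\in D$, some admissible section vanishes on $D\setminus\{p_0\}$ and not at $p_0$.}
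\smallskip

Cutting off $n\log|y-p|^2$ in disjoint coordinate balls of uniform size around the points $p\in D$, we get a function $\psi\le0$ with these poles and with $\ddb\psi\ge-C\omega$. Since $\omega\le C'\Omega$ on its support, $m\Omega+\ddb\psi\ge\Omega$ for large $m$. Pull everything back to $\hat U$. By (\ref{cover}), the H\"ormander--Demailly theorem \cite{De} applies: on a manifold admitting a complete K\"ahler metric, $\bar\partial$ is solvable in $L^2$ for closed $(n,1)$-forms with values in a singular Hermitian line bundle of curvature at least $\Omega$. Correcting a cut-off local section with the weight $e^{-\psi}$, we obtain an $L^m$-valued holomorphic $n$-form $\sigma$ with $\int_{\hat U}|\sigma|^2<\infty$. It is non-zero at one point above $p_0$ and vanishes at all other points above $D$.

Let $\varpi$ be a wedge product of $n$ holomorphic vector fields of $M$ which is non-zero at $p_0$. It vanishes on $E$. As in \cite{Ko}, form the Poincar\'e series
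$$\tau=\sum_{h\in\pi_1(\tilde U)}h^*\big(\sigma(\varpi)\big)^2.$$
It converges to a holomorphic section of $L^{2m}$ on $\tilde U$ with the required values on $D$, and $\int_{\tilde U}|\tau|\,|\varpi|_g^{-2}\omega^n<\infty$.

If $u_0$ is a local potential of $\Omega$ on $\tilde M$, then $v=\log|\tau|+mu_0$ is plurisubharmonic off $\tilde E$. Near a point where $\tilde E=\{y_1=0\}$ we have $|\varpi|_g\le C|y_1|$. The mean value inequality for $e^v$, on polydiscs of radius $|y_1|/2$ in the first variable and of fixed radii in the others, then bounds $v$ from above. So $v$ extends plurisubharmonically across these points, and then across the rest of $\tilde E$, which has codimension at least $2$. On $\{f\le c\}$, balls of fixed $g$-radius carry uniformly bounded potentials $u_0$. The mean value inequality on these balls shows that $\tau$ is admissible. This proves $(*)$.
\smallskip

\noindent{\bf Step 5.} {\it Extension along the boundary.} Let $V\Subset\tilde M$ be a small coordinate polydisc with $\tilde E\cap V=\{y_1=0\}$, let $V^*=V\setminus\tilde E$, and write $R(t,y)=R_ty$. We prove:
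\smallskip

\noindent$(**)$ {\it There is a holomorphic frame of $R^*L$ over $\C\times V^*$ in which $\tau\circ R$ is meromorphic on $\C\times V$ for every admissible $\tau$.}
\smallskip

As in Levi's extension theorem, we show that the Laurent coefficients of very negative order vanish. Fix a smooth potential $u_0$ of $\Omega$ near $\bar V$. Let $\delta\in\Gamma$, and let $\mathsf e$ be a frame of $\delta^*L$ on $V^*$ with $|\mathsf e|^2=e^{-u}$. Then
$$u=\chi(\delta)u_0+2\re P+\beta\log|y_1|^2,\qquad P\in\mathcal O(V^*),\quad\beta\in\R.$$
If $\tau\circ\delta=\hat\tau\,\mathsf e^k$, the boundedness of $|\tau\circ\delta|$ gives
\begin{equation}\label{pole}
\hat\tau e^{-kP}\text{ has a pole of order at most $k|\beta|$ along }y_1=0.
\end{equation}
We must pass from deck transformations to all the $R_t$.
\smallskip

\noindent{\bf Case 1.} Suppose that $\dim F\ge2$, and write $\chi$ for $\chi(\gamma)$. Put $\Theta(z,w,y)=\Psi(z,w)y$. By (\ref{small}) and (\ref{bounded}), $\Theta^*\Omega$ extends as a closed current with locally bounded coefficients to $\C^{r+1}\times V^*$. This manifold is Stein and has $H^2=0$, so the current has a continuous potential $u$. Multiplying the metric of $\Theta^*L$ by $e^u$ makes it flat. Hence, after adding a multiple of $\log|y_1|^2$ to $u$, there is a frame $\mathsf e$ of $\Theta^*L$ with
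$$|\mathsf e|^2=e^{-u}\prod|z_j|^{-2a_j},\qquad0\le a_j<1.$$
Write $\tau\circ\Theta=\hat\tau\,\mathsf e^k$. Since $\tau$ is admissible, $\hat\tau$ is locally bounded, hence holomorphic, on all of $\C^{r+1}\times V^*$.

The linear contraction $\hat\gamma(z,w)=(\zeta_1z_1,\dots,\zeta_rz_r,\zeta_1(w+z_1))$ satisfies $\Theta\circ\hat\gamma=\gamma\circ\Theta$ and $\hat\gamma\varepsilon(t)=\varepsilon(t+1)$. Therefore
$$u\circ\hat\gamma-\chi u=2\re q+\beta\log|y_1|^2$$
with $q$ holomorphic on $\C^{r+1}\times V^*$. By induction, for integers $j\ge0$,
$$u(\varepsilon(j),\cdot)=\chi^ju_0+2\re P_j+\beta_j\log|y_1|^2,$$
where $P_{j+1}=\chi P_j+q(\varepsilon(j),\cdot)$ and the $\beta_j$ are bounded.

Let $\mathcal D$ be the algebra of functions of the form $B(t^{l_1}\mu_1^t,\dots,t^{l_d}\mu_d^t,y)$, where $B\in\mathcal O(\C^d\times V^*)$, the $l_i$ are non-negative integers, $\mu_i\in\mathsf M$ and $|\mu_i|<1$. It is stable under exponentiation. We claim that some $P\in\mathcal D$ satisfies $P(j,\cdot)=P_j$ for all $j\ge0$. It suffices to solve
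$$P(t+1,y)-\chi P(t,y)=q(\varepsilon(t),y)$$
in $\mathcal D$, since adding $\chi^t$ times a function of $y$ adjusts the initial value. Split $q=q_1+q_2$, where $q_1$ is a Taylor polynomial in $(z,w)$ of high degree. For $q_1$, the equation has a solution which is an exponential polynomial in $t$ with the same exponents. For $q_2$, the convergent series $-\sum_{j\ge0}\chi^{-j-1}q_2\circ\hat\gamma^j$ gives a solution. This proves the claim.

Now $\hat\tau(\varepsilon(t),y)e^{-kP(t,y)}$ belongs to $\mathcal D$. Fix $y_2,\dots,y_n$, and let $\Phi(t)$ be one of its Laurent coefficients in $y_1$, of order less than $-k\sup|\beta_j|$. By (\ref{pole}), $\Phi(j)=0$ for all integers $j\ge0$. The Taylor expansion of $B$ gives an absolutely convergent series
$$\Phi(t)=\sum_{\mu\in\mathsf M}p_\mu(t)\mu^t$$
with polynomial coefficients, in which only finitely many $|\mu|$ exceed any given positive number. Suppose that some $p_\mu\ne0$, and let $\varrho$ be the largest modulus of such a $\mu$. The terms of smaller modulus add up to $o(\varrho^j)$ at $t=j$, so $\sum_{|\mu|=\varrho}p_\mu(j)(\mu/\varrho)^j\to0$. This is impossible, because the $\mu/\varrho$ are distinct numbers of modulus $1$. So $\Phi=0$, and $(**)$ holds with the frame $e^P\mathsf e$.
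\smallskip

\noindent{\bf Case 2.} Suppose that $F=\C/\Lambda$. Let $\mathcal L$ be the flat line bundle on $F$ whose sections satisfy $v(t+\lambda)=e^{-\re\lambda}v(t)$. It is holomorphically trivial only if $e^{-t}$ is a section, that is, if $\im\Lambda\subset2\pi\Z$; then $\Lambda\cap\R\ne0$. The form $(R^*\alpha)^{0,1}$ defines a class in
$$H^1(F\times V^*,\mathcal L)=H^1(F,\mathcal L)\otimes\mathcal O(V^*).$$
Hence it equals $\bar\partial v$, where
$$v=v_0+(\bar t-t)e^{-t}q(y).$$
Here $v_0$ is a smooth section of $\mathcal L$, and $q\in\mathcal O(V^*)$ is zero unless $\mathcal L$ is trivial. The frame $\mathsf e=e^{iv}$ of $R^*L$ is holomorphic, with $u=2\im v$. Write $\tau\circ R=\hat\tau\,\mathsf e^k$ and $u(0,\cdot)=u_0+2\re P_0+\beta\log|y_1|^2$.

Fix $y_2,\dots,y_n$, and let $\Phi(t,s)$ be a Laurent coefficient in $y_1$ of the function $\hat\tau(t,y)e^{-ksP_0(y)}$, of order less than $-k|\beta|$. It is entire in $(t,s)$. Let $\lambda\in\Lambda$ have $\re\lambda\ge0$. If $\lambda$ is real or $q=0$, then $u(\lambda,\cdot)=e^{-\re\lambda}u(0,\cdot)$, so (\ref{pole}) gives
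$$\Phi(\lambda,e^{-\re\lambda})=0.$$
We show that $\Phi(t,e^{-t})=0$ for all $t$. This gives $(**)$ with the frame $\exp(e^{-t}P_0)\,\mathsf e$.

Assume first that $\Lambda$ contains a real $\lambda>0$. On $\re t\ge a\ge0$ we have $|\Phi(t,e^{-t})|\le C\exp(Ce^{-a}|t|)$, with $C$ independent of $a$. For large $a$ the exponential type is less than $\pi/\lambda$. The function vanishes at the positive multiples of $\lambda$, so it is zero by Carlson's theorem.

Assume now that $\Lambda\cap\R=0$. Then $q=0$, and $\Phi$ is bounded for $\re t\ge0$, $|s|\le1$. Since $\im\Lambda$ is dense, there are $\lambda_m\in\Lambda$ with $\re\lambda_m\to+\infty$ and $\im\lambda_m\to0$. The functions
$$\Phi_m(t)=\Phi\big(t,\exp(-t\re(\lambda_m)/\lambda_m)\big)$$
tend to $\Phi(t,e^{-t})$ and vanish at $j\lambda_m$ for $j\ge1$. They are uniformly bounded on the sectors $\{\re t>0,\ \re(t/\lambda_m)>0\}$, whose opening is $\pi/\kappa_m=\pi-|\arg\lambda_m|$. Fix $t$ with $\re t>0$. For large $m$, the Green function of the sector at $(t,j\lambda_m)$ is at least $c|j\lambda_m|^{-\kappa_m}$, with $c>0$ independent of $j$ and $m$. Thus
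$$\log|\Phi_m(t)|\le C-c\sum_{j\ge1}|j\lambda_m|^{-\kappa_m}\le C-\frac{c\,|\lambda_m|^{-\kappa_m}}{\kappa_m-1}.$$
The last fraction is asymptotic to $c\pi/|\im\lambda_m|$, which tends to infinity. So $\Phi(t,e^{-t})=0$, and $(**)$ is proved.
\smallskip

\noindent{\bf Step 6.} {\it The flow is meromorphic.} By $(**)$ and extension in codimension $2$, if $\phi$ is a quotient of admissible sections of the same $L^k$, then $\phi$ is meromorphic on $\tilde M$ and $\phi\circ R$ is meromorphic on $\C\times\tilde M$. Likewise, by the Remmert--Stein theorem, the zero set of $\tau\circ R$ has an analytic closure $\mathcal Z(\tau)$ in $\C\times\tilde M$.

Applying $(*)$ to pairs of points, we find such quotients with the value $0$ at one given point of $\tilde U$ and $\infty$ at another. So there are $n$ of them, $\phi_1,\dots,\phi_n$, with generically independent differentials. The relations $\phi_i(y')=\phi_i(R_ty)$, understood on the graphs of these meromorphic functions, define an analytic subset of $\C\times\tilde M\times\tilde M$. It contains the graph of $R$ and agrees with it near a generic point of that graph. Hence the closure $W$ of the graph of $R$ is one of its irreducible components.

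We claim that both projections $W\to\C\times\tilde M$ are proper. It suffices to bound the $g$-distance between $y\in\tilde U$ and $R_ty$, for bounded $t$. Suppose that it tends to infinity for $p_j$ and $p_j'=R_{t_j}p_j$. Exchanging the two points and changing the sign of $t_j$ if needed, we may assume $f(p_j')\ge f(p_j)$. Using $\Gamma$, we may keep $p_j$ in a compact set. After extraction, $(*)$ applies to $D=\{p_j'\}$. It gives sections $\tau_j$ with $\tau_j(p_l')=0$ exactly for $l\ne j$. The analytic set $\mathcal Z(\tau_1)\cap\dots\cap\mathcal Z(\tau_m)$ then contains $(t_l,p_l)$ exactly for $l>m$. But a decreasing sequence of analytic sets is stationary on compact sets. This proves the claim.
\smallskip

\noindent{\bf Step 7.} {\it Blowing down.} Let $R_t[y]=\{y':(t,y,y')\in W\}$. This set is compact and connected, and $R$ is holomorphic near $(t,y)$ if it is a point (Zariski's main theorem). We have $R_{t+t_0}[y]=\gamma R_t[y]$, and $y'\in R_t[y]$ if and only if $y\in R_{-t}[y']$.

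Let $C\subset\tilde M$ be a compact connected analytic set. The sets $R_t[C]$ are the fibres of an analytic subset of $\C\times\tilde M$ which is proper over $\C$. Finitely many of its irreducible components dominate $\C$, and they are permuted by $(t,y)\mapsto(t+t_0,\gamma y)$. The generic fibres of each have constant $\Omega$-volume by Stokes' theorem, whereas $\gamma$ multiplies $d$-dimensional volumes by $\chi(\gamma)^d$. So these fibres are finite. By connectedness, there is a holomorphic curve $c_C:\C\to\tilde M$ such that, for $t$ outside a discrete set,
\begin{equation}\label{contract}
R_t[C]=\{c_C(t)\},\qquad c_C(t+t_0)=\gamma c_C(t).
\end{equation}

Consider the $\Gamma$-invariant analytic set $\Sigma=\{y:\dim R_0[y]>0\}$. Near a point outside $\Sigma$, the map $R_t$ is holomorphic and injective for small $t$. So, by (\ref{contract}), $\Sigma$ contains all compact connected analytic sets of positive dimension.

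Along an irreducible component of $\Sigma$, the generic sets $R_0[y]$ have constant positive dimension and constant volume. The stabilizer of this component in $\Gamma$ is therefore trivial, and the component is compact. Two components which meet have the same curve in (\ref{contract}). A connected component $\Sigma_0$ of $\Sigma$ thus has a single curve $c$. If $\delta\Sigma_0=\Sigma_0$, then $\delta c(t)=c(t)$, so $\delta=1$. Hence $\Sigma_0$ is compact and embeds in $M$.

The connected set $c(\C)$ is not relatively compact, so it does not lie in $\Sigma$. Fix a generic $t$, for which $R_t[\Sigma_0]=\{p\}$ with $p\notin\Sigma$. The compact connected analytic set $R_{-t}[p]$ contains $\Sigma_0$, so it equals $\Sigma_0$. By properness, $R_t$ is a proper holomorphic map with connected fibres from a neighbourhood $\mathcal N$ of $\Sigma_0$ onto a small ball $B$ around $p$. Its other fibres avoid $\Sigma$, so they are points. Replacing each $\mathcal N$ by $B$, we obtain a compact manifold $M_0$ and a modification $\pi:M\to M_0$ which is an isomorphism outside a finite subset of $M_0$.

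The map $\pi$ is a blow-up. Indeed, $H^1(\mathcal N,\mathcal O)=H^2(\mathcal N,\mathcal O)=0$, since $B$ is smooth. After shrinking $B$, a rational approximation of the K\"ahler class therefore gives a positive line bundle on $\mathcal N$. The reflexive hull of its direct image is trivial on $B$, so the bundle is $\mathcal O(-D)$ for a divisor $D$ supported in $\Sigma_0$. Then $\mathcal N$ is the blow-up of the ideal $\pi_*\mathcal O(-mD)$ for large $m$.

The manifold $M_0$ is lcK with the same Lee class, by Miyaoka's argument \cite{Mi}. The direct image of $\Omega$ has a plurisubharmonic potential $v$ on $B$, which is smooth and strictly plurisubharmonic off $p$. Mollify $v$, add a small multiple of $|y|^2$, and glue the result to $v$ by a cut-off on an annulus, where the two functions are $C^2$-close.

By Hartogs' theorem, the holomorphic vector fields of $M$ descend to $M_0$, so $M_0$ is almost homogeneous. The generator of $R$ is holomorphic off $\Sigma$, so it descends too. Since $R_{t_0}=\gamma$, it defines a vertical circle action on $M_0$. Lemma \ref{cone}, applied to $M_0$ itself, shows that $M_0=M_{X,\gamma}$ for some $X$ and some contraction $\gamma$, that $\Aut(X,\gamma)$ has an open orbit, and that $b_1(M)=b_1(M_0)=1$.
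\end{proof}

\begin{proof}[Proof of Theorem \ref{cor}]
(i) Apply Theorem \ref{main}. The group preserves each connected component of $\Sigma$, because $\Sigma$ is the union of the compact connected analytic sets of positive dimension. So its vector fields lift to linear vector fields on $X$ which vanish above the centres of the blow-up. They span a reductive complex Lie algebra. The smallest algebraic group whose Lie algebra contains it is a product $G_1\times G_2$, with $G_1$ reductive and $G_2$ unipotent, and it has an open orbit in $X$. Thus $G_2$ has a dense orbit in the affine quotient $X/\!/G_1$. This orbit is closed by the Kostant--Rosenlicht theorem, and $G_2$ fixes the image of $0$, so $X/\!/G_1$ is a point. Hence $0$ is the only fixed point of $G_1$, and there are no centres.
\smallskip

(ii) The form $\theta$ is closed and $K$-invariant, so it is constant on each fundamental vector field. If one of these constants is non-zero, then $K$ contains a vertical circle and Lemma \ref{circle} applies. If $K^\C$ has an open orbit, then (i) applies. In the remaining case $K$ lifts to $\tilde M$, and its principal orbits are complex hypersurfaces, because their tangent spaces have real codimension at most $2$ and do not span over $\C$. They form a connected family of compact hypersurfaces, so they have equal $\Omega$-volumes. This is impossible, since $\Gamma$ permutes them.
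\smallskip

(iii) Here $K^\C$ has an open orbit, so $M=M_{X,\gamma}$ by (i). Let $K_0\subset K$ be the connected subgroup defined by $\theta=0$. It is closed because $b_1(M)=1$. It acts linearly on $X$ with cohomogeneity at most $2$, and it preserves $\Omega$.

The $K_0$-module $\C[X]$ is multiplicity-free. Otherwise there would be independent highest weight vectors $\phi_1,\phi_2$ of the same weight. Multiplying by a third one, we may take this weight to be non-zero. The products $\phi_1^a\phi_2^{j-a}$ then generate $j+1$ copies of one irreducible module, and these modules are different for different $j$. This gives at least $\sum_{j\le d}(j+1)^2$ independent invariants of degree $O(d)$ in $\C[X]\otimes\overline{\C[X]}$. So $X/K_0$ would have dimension at least $3$.

It follows that $\gamma$ acts by a scalar on each irreducible summand of $\C[X]$. So $\gamma$ is diagonalizable, and $M$ has a Vaisman metric.

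Suppose now that $K\ne K_0$. Choose a central $Y\in{\rm Lie}(K)$ with $\theta(Y)=-1$, so that $\mathcal L_Y\Omega=\Omega$. Then $\Omega=d\alpha$ with $\alpha=\iota_Y\Omega$ automorphic. We claim that $\alpha^{0,1}$ is $\bar\partial$-exact on $X\setminus0$. Normal multiplicity-free affine varieties are Cohen--Macaulay \cite{Pop}, so $H^1(X\setminus0,\mathcal O)=0$ if $n\ge3$. If $n=2$, pass to the finite covering $\C^2\setminus0$. There the class of $\alpha^{0,1}$ is determined by the integrals $\int_{S^3}\alpha\wedge\eta$, for holomorphic $2$-forms $\eta$ on $\C^2$. They vanish, since by Stokes' theorem they equal $\chi(\gamma)^j\int_{S^3}\alpha\wedge(\gamma^j)^*\eta$, which tends to $0$. This proves the claim. Thus $\Omega=\ddb\varphi$ for a real function $\varphi$, which we make $K_0$-invariant by averaging.

The field $Y$ also acts by scalars on the irreducible summands. So $Y=Y_1+JY_2$, where $Y_1,Y_2\in{\rm Lie}\Aut(X,\gamma)$ act on them by real scalars. The fields $JY_1$ and $JY_2$ annihilate all invariants in $\C[X]\otimes\overline{\C[X]}$. They are therefore tangent to the $K_0$-orbits and preserve $\varphi$. Hence
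$$\mathcal L_{Y_1}\Omega=\Omega,\qquad\mathcal L_{JY_1}\Omega=0.$$
As in \cite{KO}, $Y_1$ is then a gradient homothetic field of the K\"ahler metric. That metric is locally a Riemannian cone, and $g/|Y_1|_g^2$ is Vaisman. The function $|Y_1|_g$ is $K$-invariant, so it is constant when $K$ is transitive.
\end{proof}

\end{document}
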